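# Coupled Dirac-harmonic spheres, and coupled Dirac-harmonic maps in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an existence theorem of Sacks–Uhlenbeck type for Dirac-harmonic spheres, with no topological hypothesis. A generic closed Riemannian manifold of dimension at least four contains a nonconstant Dirac-harmonic sphere. If it contains no harmonic sphere, for instance if it is negatively curved, this solution is coupled: its map component is not harmonic. Coupled spheres also exist in every closed negatively curved Kähler manifold of complex dimension at least two, and in every rank one symmetric space of dimension at least four. They never exist in dimension at most three. Every target with a coupled sphere receives coupled solutions of unbounded energy from every closed spin surface.

## 1. Introduction

Let $M$ be a closed connected Riemannian spin surface and $(N,h)$ a Riemannian manifold. A *Dirac-harmonic map* [CJLW] is a critical point $(\phi,\psi)$ of
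$$E(\phi)+\frac12\int_M\langle\psi,\mathcal D^\phi\psi\rangle,\qquad E(\phi)=\frac12\int_M|d\phi|^2 ,$$
where $\phi:M\to N$ and $\mathcal D^\phi$ is the Dirac operator twisted by $\phi^*TN$. It is *coupled* if $\phi$ is not harmonic. For $M=S^2$ it is called a *Dirac-harmonic sphere*.

These spheres are the bubbles of the theory. Jost, Keßler, Wu and Zhu [JKWZ] showed that they are also the bubbles of the Yang–Mills–Higgs–Dirac model, and deduced compactness when the fibre $N$ contains none. This leaves open when such spheres exist, and whether the spinor can create bubbles that are not harmonic.

### Previous results

Nonconstant harmonic spheres carry spinors that make them uncoupled Dirac-harmonic spheres [CJLW]. Index theory [AG] and heat flow [JSZ] give further solutions with $\psi\ne0$, but do not give coupling. Yang [Y] proved that all Dirac-harmonic maps $S^2\to S^2$ are uncoupled. Ammann [A] showed that coupling requires a jump of $\dim\ker\mathcal D^\phi$, and asked whether coupled solutions exist on closed manifolds at all.

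That question was answered in 2026. Békési [B] constructed examples on certain products $S^1\times M'$. Jost and Zhu [JZ1, JZ2] determined which homotopy classes of maps from a spin torus to a closed oriented surface contain coupled solutions. They also treated tori in special higher-dimensional targets, such as space forms and targets containing a nonflat closed totally geodesic surface.

To my knowledge, no coupled solution was known on the sphere or on a closed surface of genus at least two.

### New results

For closed $N$ put
$$\Lambda(h)=\inf\{E(\phi):\ \phi\in W^{1,2}(S^2,N),\ \ker\mathcal D^\phi\neq0\}.$$

**Theorem A.** *Let $N$ be a closed manifold of dimension $n\ge4$. There is a set $\mathcal G$ of metrics, open and dense in the $C^\infty$ topology, with the following property. For $h\in\mathcal G$, the number $\Lambda(h)$ is finite, positive and attained. Every minimizer is smooth and is the map component of a Dirac-harmonic sphere with $\psi\neq0$. Moreover:*

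1. *If $h\in\mathcal G$ admits no nonconstant harmonic sphere, for example if $h$ has nonpositive sectional curvature, then it admits a coupled Dirac-harmonic sphere.*
2. *Whatever the topology of $N$, the metrics admitting a coupled Dirac-harmonic sphere contain a $C^\infty$-open, $C^0$-dense set.*

For Kähler and rank one targets no genericity is needed.

**Theorem B.** *Let $N$ be a closed Kähler manifold with $\dim_{\mathbb C}N\ge2$ whose bisectional curvature is nonzero on every orthogonal pair of complex lines. Then $N$ contains a Dirac-harmonic sphere with $\phi$ nonconstant and $\psi\ne0$. In particular, every closed Kähler manifold of negative sectional curvature with $\dim_{\mathbb C}N\ge2$ contains a coupled Dirac-harmonic sphere.*

**Theorem C.** *Every rank one symmetric space of dimension at least four, compact or noncompact, contains a coupled Dirac-harmonic sphere. No Riemannian manifold of dimension at most three contains one.*

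Thus the round sphere $S^n$, or a complete hyperbolic $n$-manifold, contains a coupled sphere exactly when $n\ge4$. The space $\mathbb{CP}^n$ contains one exactly when $n\ge2$.

**Theorem D.** *Suppose $N$ contains a coupled Dirac-harmonic sphere. Then every closed oriented surface, with any metric and any spin structure, admits coupled Dirac-harmonic maps to $N$ of arbitrarily large energy.*

In particular, the no-bubble hypothesis in [JKWZ, §5.2] fails for a generic fibre of dimension at least four. Negative curvature does not restore compactness either: the Möbius dilations of one of our spheres are exact solutions with constant energies, and they blow up.

### Method and scope

We minimize $E$ among maps that have a zero mode. The zero mode supplies one chiral half of $\psi$, and the Lagrange multiplier supplies the other.

Constrained minimization was used for tori by Jost and Zhu, who proposed it as a general strategy [JZ2]. In their setting the holonomy is abelian and the kernel is explicit. Optimization over fields with a zero mode also appears in the work of Frank and Loss [FL].

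Here the constraint is nonabelian, conformally invariant and singular. We obtain the multiplier by adapting the Goh condition from control theory [AS]. One singular stratum yields multipliers that need not come from spinors, and we treat it by a count of jets. The use of isotropic holomorphic sections follows Micallef and Moore [MM].

We do not prescribe homotopy classes. If $N$ contains harmonic spheres, the minimizer in Theorem A may be harmonic. Theorems A(2) and C rule this out by additional arguments.

## 2. The equations in complex form

A spin structure is a holomorphic line bundle $\Theta$ with $\Theta^2=K$, the canonical bundle. Put $V=\phi^*TN\otimes\mathbb C$, with holomorphic structure $\nabla_{\bar z}$. Let $(\cdot,\cdot)$ be the complex bilinear extension of $h$. Write
$$R(X\wedge Y)=R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},$$
extended complex linearly. We work in conformal coordinates $z=x+iy$ and omit $dx\,dy$ from integrals.

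After the usual conformal rescaling of spinors,
$$\mathcal D^\phi=2\begin{pmatrix}0&\nabla_{\bar z}\\-\nabla_z&0\end{pmatrix}.$$
Write $\psi=(\bar b,a)/\sqrt2$ with $a,b\in\Gamma(\Theta\otimes V)$. The functional becomes $E(\phi)+\operatorname{Re}\int(b,\nabla_{\bar z}a)$. So $(\phi,\psi)$ is Dirac-harmonic if and only if $a$ and $b$ are holomorphic and
$$dE_\phi(v)+\operatorname{Re}\int\big(b,R(v,\phi_{\bar z})a\big)=0\qquad\text{for all }v\in\Gamma(\phi^*TN).\tag{2.1}$$
With $\tau(\phi)=\nabla_x\phi_x+\nabla_y\phi_y$, this says
$$\tau(\phi)+\operatorname{Re}\big(R(a\wedge b)\phi_{\bar z}\big)=0.\tag{2.2}$$
On $S^2$ we have $K=\mathcal O(-2)$ and $\Theta=\mathcal O(-1)$. We write $V(j)=V\otimes\mathcal O(j)$.

**Proof of the nonexistence part of Theorem C.** On $S^2$, the products $(a,a)$, $(a,b)$ and $(b,b)$ are holomorphic one-forms, so they vanish. Hence $a$ and $b$ span an isotropic subspace at each point. If $\dim N\le3$, such a subspace has dimension at most one. Thus $a\wedge b=0$ and $\tau(\phi)=0$. ∎

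**Proof of Theorem D.** Let $M$ have genus $g$. Fix $P\in M$ and an integer $\ell\geq g$. By Riemann–Roch, a complement $U$ of $H^0(\Theta(\ell P))$ in $H^0(\Theta((\ell+2g+1)P))$ has dimension $2g+1$.

For $s\in U\setminus\{0\}$, the one-form $s^2$ has a single pole, hence no residue. Its $2g$ periods are homogeneous quadratic polynomials in $s$, so they have a common zero in $\mathbb P(U)=\mathbb{CP}^{2g}$. For this $s$ we have $s^2=df$ with $f:M\to S^2$ holomorphic. If $s$ has a pole of order $m>\ell$, then $f$ has a single pole, of order $2m-1$. (For such functions with odd ramification, compare [AP].)

Let $(\phi,\,a\,dz^{1/2},\,b\,dz^{1/2})$ be a coupled sphere. Here $a,b$ are holomorphic sections of $V$ vanishing at $\infty$. Since $2m-1\ge m$, the sections $(a\circ f)s$ and $(b\circ f)s$ of $\Theta\otimes f^*V$ are holomorphic.

For these sections and the map $\phi\circ f$, each term of (2.2) is $|f'|^2$ times the corresponding term for $\phi$. We obtain a coupled solution of energy $(2m-1)E(\phi)$. Now let $\ell\to\infty$. ∎

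## 3. Least-energy maps with a zero mode

Let $N$ be closed and isometrically embedded in a Euclidean space. Let $\mathcal E\to N$ be a Hermitian bundle with a unitary connection, whose curvature we also denote by $R$. We write $\langle w,u\rangle$ for the pairing of $\mathcal E^*$ with $\mathcal E$.

Realize $\mathcal E$ as the image of a parallel projection $P$ in a trivial bundle with unitary connection $d+\Gamma$. For $\phi\in W^{1,2}(S^2,N)$ put
$$A=\Gamma(\phi)\phi_{\bar z}\in L^2,\qquad D=\partial_{\bar z}+A .$$
Sections of $\phi^*\mathcal E(j)$ are vector-valued sections $u$ of $\mathcal O(j)$ with $P(\phi)u=u$.

Let $T$ be convolution with $1/(\pi z)$. It inverts $\partial_{\bar z}$ and is bounded from $L^{4/3}(\mathbb C)$ to $L^4(\mathbb C)$.

**Lemma 3.1.**

(a) *On $\phi^*\mathcal E(-j)$, the operator $D:W^{1,4/3}\to L^{4/3}$ is Fredholm. The annihilator of its range is the kernel of the corresponding operator on $\phi^*\mathcal E^*(j-2)$.*

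(b) *The local $W^{1,4/3}$ solutions of $Du=0$ are the sections of a holomorphic vector bundle, still denoted $\phi^*\mathcal E$. Its fibre at almost every $z$ is $\mathcal E_{\phi(z)}$, and its dual is $\phi^*\mathcal E^*$.*

*Proof.* (a) Since $W^{1,4/3}\subset L^4$, multiplication by $A$ is bounded from $W^{1,4/3}$ to $L^{4/3}$. Approximating $A$ in $L^2$ by bounded functions shows that it is compact. Also $D$ commutes with $P(\phi)$, so $D$ is Fredholm. An element $w\in L^4$ of the annihilator solves $\partial_{\bar z}w=wA\in L^{4/3}$, and hence lies in $W^{1,4/3}$. The converse follows by integration by parts.

(b) Take a disc on which $\|A\|_2$ is small, and replace $A$ by zero outside it. By contraction in $L^4$, solve
$$G=I-T(AG),\qquad H=I+T(HA).$$
Then $G,H\in W^{1,4/3}_{\rm loc}$. The product $HG\in W^{1,1}_{\rm loc}$ is entire and tends to $I$ at infinity, so $HG=I$. On the disc, $Du=0$ if and only if $Hu$ is holomorphic. The matrix $HP(\phi)G$ is a holomorphic projection, and its image is the required bundle. Likewise, $w$ solves the dual equation if and only if $wG$ is holomorphic. ∎

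Define
$$Z_{\mathcal E}=\{\phi\in W^{1,2}(S^2,N):H^0(\phi^*\mathcal E(-1))\ne0\}.$$
This set contains no constant map. For $\mathcal E=TN\otimes\mathbb C$, it is the set in the definition of $\Lambda(h)$.

**Lemma 3.2.** *Suppose that two curvature endomorphisms of $\mathcal E$ at a point $o$ do not commute. Then there is a compact family of smooth maps, from $S^2$ into any given neighbourhood of $o$, which meets $Z_{\mathcal E}$. The same family works for all sufficiently $C^0$-close connections.*

*Proof.* Choose $X_l=R(e_l,e_l')$ for $1\le l\le4$, with $X_1=X_2$, $X_3=X_4$ and $[X_1,X_3]\ne0$. Choose nonzero real bump functions $f_l$ with small disjoint supports, near four distinct points of the unit disc $\mathbb D$. For $c\in\mathbb C^4$ put
$$A_c=\sum_l c_lf_l^2X_l .$$
On $L^2(\mathbb D)$ the operator $T^*T$ has a kernel with a logarithmic singularity. So $T$ lies in the Schatten class $\mathcal S_4$.

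Put $z_{ij}=z_i-z_j$ and $[ijkl]=(z_{ij}z_{jk}z_{kl}z_{li})^{-1}$. The coefficient of $c_1c_2c_3c_4$ in $\operatorname{tr}(TA_c)^4$ is
$$\frac8{\pi^4}\int_{\mathbb D^4}\prod_l f_l(z_l)^2\,\Big(\operatorname{tr}(X_1^2X_3^2)\big([1234]+[1243]\big)+\operatorname{tr}(X_1X_3X_1X_3)[1324]\Big).$$
The identity $z_{12}z_{34}-z_{13}z_{24}+z_{14}z_{23}=0$ gives $[1234]+[1243]+[1324]=0$. So the coefficient equals
$$\frac4{\pi^4}\operatorname{tr}\big([X_1,X_3]^2\big)\int_{\mathbb D^4}\prod_l f_l(z_l)^2\,[1324].$$
This is nonzero, because $[X_1,X_3]$ is a nonzero skew-Hermitian matrix and the supports are small.

By Lidskii's theorem, $TA_c$ has a nonzero eigenvalue for some $c$, which we fix. The regularized determinant $\det_4(1+S)$ is continuous in $S\in\mathcal S_4$ and vanishes exactly when $-1$ is an eigenvalue of $S$ [S]. Thus the entire function $\zeta\mapsto\det_4(1+\zeta TA_c)$, which equals $1$ at $0$, has an isolated zero. Let $\zeta$ range over a small closed disc about that zero.

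In normal coordinates $\mathbf x$ at $o$ and the radial gauge, the connection form is $\frac12R(\mathbf x,d\mathbf x)+O(|\mathbf x|^2|d\mathbf x|)$. Put $g_l=\operatorname{Re}(\zeta c_l\bar z)$ and
$$\phi_{k,\zeta}=\frac2{\sqrt k}\sum_lf_l\,\big(\cos(kg_l)\,e_l+\sin(kg_l)\,e_l'\big).$$
The pulled-back connection form is $\sum_l2f_l^2X_l\,dg_l+O(k^{-1/2})$. Its $d\bar z$ coefficient $A_{k,\zeta}$ is supported in $\mathbb D$ and converges uniformly to $\zeta A_c$.

Fix $k$ large. The continuous function $\zeta\mapsto\det_4(1+TA_{k,\zeta})$ has nonzero winding number on the boundary circle, so it has a zero. This persists under a $C^0$-small change of the connection. At the zero there is $u\ne0$ with $u=-T(A_{k,\zeta}u)$. This formula extends $u$ to $\mathbb C$, with $Du=0$ and $u=O(1/|z|)$. Hence $\phi_{k,\zeta}\in Z_{\mathcal E}$. ∎

**Lemma 3.3.** *If $Z_{\mathcal E}\ne\emptyset$, then $E$ attains its infimum on $Z_{\mathcal E}$.*

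*Proof.* Take a minimizing sequence $\phi_k$ with zero modes $u_k\,dz^{1/2}$, normalized by $\|u_k\|_{L^4(\mathbb C)}=1$. Then $u_k=Tf_k$, where $f_k=-A_ku_k$ is bounded in $L^{4/3}$. Put
$$\mu_k=\sup_{z,r}\ r^{-1/2}\int_{\mathbb D_r(z)}|f_k| .$$
Following Hedberg [H], split the convolution into dyadic annuli inside and outside radius $r$. With $\mathcal M$ the Hardy–Littlewood maximal function, this gives
$$|u_k|\le C\big(r\,\mathcal Mf_k+r^{-1/2}\mu_k\big)\qquad\text{for every }r>0.$$
Optimizing in $r$ gives $|u_k|\le C\mu_k^{2/3}(\mathcal Mf_k)^{1/3}$. Hence $1\le C\mu_k^{8/3}\|f_k\|_{4/3}^{4/3}$, and $\mu_k$ is bounded away from zero.

Translations and dilations, acting on $u_k\,dz^{1/2}$ by pullback, preserve $E$, $\|u_k\|_4$ and $\mu_k$. We may therefore assume $\int_{\mathbb D}|A_ku_k|\ge c>0$. Then $\|u_k\|_{L^2(\mathbb D)}\ge c'>0$.

The equation bounds $u_k$ in $W^{1,4/3}(S^2)$. Along a subsequence, $\phi_k\to\phi$ weakly in $W^{1,2}$ and almost everywhere, $A_k\rightharpoonup A$ in $L^2$, and $u_k\to u\neq0$ strongly in $L^2$. So $Du=0$ and $P(\phi)u=u$. Thus $\phi\in Z_{\mathcal E}$, and it minimizes $E$ by lower semicontinuity. ∎

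## 4. The multiplier rule

For $u\in\mathcal E_y$ and $w\in\mathcal E_y^*$, define the complex two-form $\Omega_{u,w}=\langle w,R(\cdot,\cdot)u\rangle$. We use either of the following conditions, imposed at every point of $N$.

**(H)** The rank of $\mathcal E$ is at least two, and $\Omega_{u,w}\ne0$ whenever $u\neq0$, $w\ne0$ and $\langle w,u\rangle=0$.

**(G1)** $\mathcal E=TN\otimes\mathbb C\cong\mathcal E^*$ with $\dim N\ge3$, and $R(u\wedge w)\ne0$ whenever $u\wedge w\ne0$ and $(u,u)=(u,w)=0$.

Each condition implies the hypothesis of Lemma 3.2. Indeed, commuting curvature endomorphisms would have a common eigenvector $u$, which can be taken isotropic in the second case. Then $\Omega_{u,w}=0$ for every $w$ annihilating $u$.

We need the second-order open mapping theorem of Agrachev and Sarychev, in the following form [AS, Theorem 20.3].

> Let $G:(\mathbb R^d,0)\to(\mathbb R^m,0)$ be smooth, and let $dG_0$ have corank $\ell$. Suppose that for every nonzero covector $\lambda$ annihilating the image of $dG_0$, the quadratic form $\lambda\circ d^2G_0$ on $\ker dG_0$ has negative index at least $\ell$. Then $G$ maps every neighbourhood of $0$ onto a neighbourhood of $0$.

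**Proposition 4.1.** *Let $\phi$ minimize $E$ on $Z_{\mathcal E}$, and let $0\ne u\in H^0(\phi^*\mathcal E(-j))$ with $j\ge1$. Assume either (H), or that (G1) holds and $u$ has no zeros. Then $\phi$ is smooth, and there is $w\in H^0(\phi^*\mathcal E^*(j-2))$ with*
$$dE_\phi(v)+\operatorname{Re}\int\langle w,R(v,\phi_{\bar z})u\rangle=0\qquad\text{for all }v\in\Gamma(\phi^*TN).\tag{4.1}$$

*Proof.* **Step 1: a finite-dimensional constraint.** Let $\mathcal V$ be the Banach space of $W^{1,2}\cap L^\infty$ sections of $\phi^*TN$, and put $\phi_v=\exp_\phi v$.

Identify $\phi_v^*\mathcal E$ with $\phi^*\mathcal E$ by parallel transport along $s\mapsto\phi_{sv}$. This identification is of class $W^{1,2}\cap L^\infty$, so it preserves $W^{1,4/3}$. The connection becomes $\nabla+B(v)$, where $B(v)$ is the integral over $s\in[0,1]$ of the transported curvature $R(\partial_s\phi_{sv},d\phi_{sv})$.

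Thus $B(v)$ is linear in $(d\phi,\nabla v)$, with coefficients that are smooth functions of $(\phi,v)$. The map $B:\mathcal V\to L^2$ is smooth, as is $v\mapsto E(\phi_v)$, and
$$B(v)=R(v,d\phi)+\tfrac12R(v,\nabla v)+\tfrac12(\nabla_vR)(v,d\phi)+O(\|v\|_{\mathcal V}^3).\tag{4.2}$$

Put $D_v=D+B(v)_{\bar z}$. Choose a complement $\mathcal C$ of the range of $D$ and a closed complement $\mathcal Y$ of its kernel. The operator $D:\mathcal Y\to L^{4/3}/\mathcal C$ is invertible. So for small $v$ there is a unique $u(v)\in u+\mathcal Y$ with
$$F(v):=D_vu(v)\in\mathcal C,$$
and it depends smoothly on $v$. If $F(v)=0$, then $\phi_v\in Z_{\mathcal E}$.

By Lemma 3.1, integration identifies $W=H^0(\phi^*\mathcal E^*(j-2))$ with $\mathcal C^*$. Under (H) put $W_1=W$. Under (G1) let $W_1$ be a complement in $W$ of $\{qu:q\in H^0(\mathcal O(2j-2))\}$. Let $F_1(v)\in W_1^*$ be the restriction of $F(v)$ to $W_1$.

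For small $v$, the equation $F_1(v)=0$ implies $F(v)=0$. This needs proof only under (G1). There
$$\int\big(q\,u(v),F(v)\big)=\tfrac12\int\partial_{\bar z}\big[q\,(u(v),u(v))\big]=0,$$
and $W_1$ together with the sections $q\,u(v)$ still spans $\mathcal C^*$.

**Step 2: infinite index.** Fix $0\ne w\in W_1$ and put $\Omega=\Omega_{u,w}\in L^2$. The pairing $\langle w,u\rangle$ is a holomorphic section of $\mathcal O(-2)$, so it vanishes. Under (G1), $(u,u)$ vanishes for a similar reason. Also $u\wedge w\not\equiv0$ in that case, because otherwise $w=qu$ with $q$ holomorphic, as $u$ has no zeros. In both cases, therefore, $\Omega\ne0$ almost everywhere.

We have $\int\langle w,F(v)\rangle=\int\langle w,B(v)_{\bar z}u(v)\rangle$. The linear term of $u(v)$ has $L^4$ norm at most $C\|v\|_\infty$. By (4.2), the function $\operatorname{Re}\int\langle w,F(v)\rangle$ has linear part $\operatorname{Re}\int\Omega(v,\phi_{\bar z})$ and quadratic part
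$$Q_w(v)=\tfrac12\operatorname{Re}\int\Omega(v,\nabla_{\bar z}v)+O(\|v\|_\infty^2).$$

Since $\Omega\neq0$, we can choose $v,v'\in\mathcal V$ supported in a coordinate disc, and $g\in\{x,y\}$, such that
$$c:=\tfrac12\operatorname{Re}\int\Omega(v,v')\,g_{\bar z}<0 .$$
Put $v_k=k^{-1/2}\big(\cos(kg)\,v+\sin(kg)\,v'\big)$. For fixed positive integers $l,l'$,
$$\int\Omega(v_{lk},\nabla_{\bar z}v_{l'k})=\sqrt{l'/l}\int\Omega(v,v')\cos\big((l-l')kg\big)\,g_{\bar z}+O(1/k).$$
By the Riemann–Lebesgue lemma, the matrix of $Q_w$ on $v_k,v_{2k},\dots,v_{mk}$ tends to $cI$ as $k\to\infty$. This holds for every $m$. So $Q_w$ has infinite negative index, on $\mathcal V$ and on every subspace of finite codimension.

**Step 3: the multiplier.** Put $G(v)=(E(\phi_v)-E(\phi),F_1(v))$, and let $\ell$ be the corank of $dG_0$. Suppose that no $w\in W_1$ satisfies (4.1) on $\mathcal V$. Then every real covector annihilating the image of $dG_0$ has zero first component. Its Hessian is therefore $2Q_w$ for some $w\in W_1$.

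The unit sphere of these covectors is compact. By Step 2, we can choose one finite-dimensional subspace of $\mathcal V$ on which $dG_0$ has the same image, and on which all these Hessians have negative index at least $\ell$ on $\ker dG_0$.

The open mapping theorem gives a small $v$ with $F_1(v)=0$ and $E(\phi_v)<E(\phi)$. This contradicts minimality, so (4.1) holds for some $w$.

**Step 4: regularity.** The second term of (4.1) is $\frac12\int\big(\operatorname{Re}\Omega(v,\phi_x)-\operatorname{Im}\Omega(v,\phi_y)\big)$, where $\Omega\in L^2$ is antisymmetric. Extend $\Omega$ by zero in the directions normal to $N$, and antisymmetrize the second fundamental form term as for harmonic maps. Then (4.1) takes the form
$$-\Delta\phi=\Xi\cdot\nabla\phi$$
with $\Xi\in L^2$ antisymmetric.

Every $W^{1,2}$ solution of such a system lies in $W^{2,p}_{\rm loc}$ for all $p<2$, by Rivière [R] and Sharp–Topping [ST, Theorem 1.1]. Hence $d\phi\in L^q$ for all finite $q$. The equations $Du=0$ and $Dw=0$ then give $u,w\in W^{1,q}$ for all finite $q$. Elliptic bootstrapping gives smoothness. ∎

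**Proof of Theorem B.** Take $\mathcal E=T^{1,0}N$, so that $\mathcal E^*=T^{0,1}N$. Let $u$ and $u'$ be nonzero Hermitian-orthogonal vectors in $\mathcal E$. The Kähler symmetries give
$$\Omega_{u,\bar u'}(u',\bar u)=\big(R(u',\bar u)u,\bar u'\big)=\big(R(u,\bar u)u',\bar u'\big)\ne0 .$$
So (H) holds. Lemmas 3.2 and 3.3 give a minimizer $\phi$ on $Z_{\mathcal E}$, which is nonconstant. Proposition 4.1 with $j=1$ gives (2.1) with $(a,b)=(u,w)$.

Negative sectional curvature implies negative bisectional curvature. It also excludes nonconstant harmonic spheres, so in that case the solution is coupled. ∎

## 5. Generic targets

In this section $n\ge4$ and $\mathcal E=TN\otimes\mathbb C$. We need a second condition on the metric.

**(G2)** There is no immersion $\phi$ of a disc in $\mathbb C$ into $N$, with holomorphic sections $\omega,\eta$ of $\Lambda^2V$ and $\eta$ nowhere zero, such that
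$$\tau(\phi)+\operatorname{Re}\big(R(\omega)\phi_{\bar z}\big)=0,\qquad\operatorname{Re}\big(R(\eta)\phi_{\bar z}\big)=0.\tag{5.1}$$

**Proposition 5.1.** *Conditions (G1) and (G2) hold on an open dense set $\mathcal G$ of metrics.*

*Proof.* We show that if either condition fails at a point, then a finite jet of $h$ in a chart lies in a fixed semialgebraic set of codimension greater than $n$. The closure of such a set is a finite union of submanifolds of codimension greater than $n$. Cover $N$ by finitely many compact sets, each inside a chart. By Thom's transversality theorem, the metrics whose jets avoid these closures over the compact sets form an open dense set.

**An algebraic fact.** Let $\sigma_1,\sigma_2\in\Lambda^2\mathbb R^n$ be linearly independent. Then
$$(R\sigma_1,\rho_1)+(R\sigma_2,\rho_2)=0\ \text{ for all algebraic curvature tensors }R\quad\Longrightarrow\quad(\rho_1,\rho_2)\in\mathbb R\,(\sigma_2,-\sigma_1).\tag{5.2}$$
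Indeed, the curvature tensors form the orthogonal complement of $\Lambda^4$ in $S^2\Lambda^2$. So the symmetric tensor $\sigma_1\odot\rho_1+\sigma_2\odot\rho_2$ lies in $\Lambda^4$, and its rank is at most four. A nonzero element of $\Lambda^4$ has rank at least six, as one sees by restricting it to a four-plane on which it is nonzero. So the tensor vanishes, which gives (5.2).

**Condition (G1).** The lines $\mathbb C\,u\wedge w$ in question form a set of real dimension at most $2(n-2)+2(n-3)=4n-10$. The bivector $u\wedge w$ is isotropic, so its real and imaginary parts are independent. By (5.2), the equation $R(u\wedge w)=0$ imposes $n(n-1)-1$ independent real conditions on $R$. The bad two-jets therefore have codimension at least
$$n(n-1)-1-(4n-10)=n+(n-3)^2>n .$$

**Condition (G2).** Centre the coordinates so that $\phi(0)=0$. Let a subscript $m$ denote the homogeneous Taylor term of degree $m$. We count truncated solutions level by level.

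At level $0$ the variables are $(h_0,h_1,h_2,\phi_1,\omega_0,\eta_0)$, with $\phi_1$ injective and $\eta_0\ne0$. Apart from the metric, these are $2n+2n(n-1)=2n^2$ real parameters.

At level $m\ge1$ we adjoin $(h_{m+2},\phi_{m+1},\omega_m,\eta_m)$. Consider the degree $m-1$ parts of the first equation in (5.1) and of $\nabla_{\bar z}\omega=\nabla_{\bar z}\eta=0$. They prescribe $\Delta\phi_{m+1}$, $\partial_{\bar z}\omega_m$ and $\partial_{\bar z}\eta_m$ in terms of lower levels. This again leaves $2n^2$ parameters apart from the metric.

The degree $m$ part of the second equation in (5.1) is then an affine condition on $h_{m+2}$. Its linear part is
$$h_{m+2}\longmapsto(\mathcal Ph_{m+2})\circ\phi_1,\qquad\mathcal Pk=\operatorname{Re}\big(\dot R[k](\eta_0)\,\phi_{\bar z}(0)\big).$$
Here $\dot R$ is the linearization of curvature at the constant metric $h_0$. So $\mathcal P$ is a homogeneous second-order operator with constant coefficients.

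We claim that $\mathcal P\ne0$. Write $\eta_0=\alpha-i\beta$, $e_1=\phi_x(0)$ and $e_2=\phi_y(0)$. If $\mathcal P=0$, then $R(\alpha)e_1+R(\beta)e_2=0$ for every curvature tensor $R$. Pair this with any $v\notin\operatorname{span}(e_1,e_2)$. By (5.2), $(\alpha,\beta)$ is a multiple of $(e_2\wedge v,-e_1\wedge v)$. Since $n\ge4$, there are two choices of $v$ that are independent modulo $e_1,e_2$. This forces $\eta_0=0$, a contradiction.

A nonzero homogeneous scalar operator of order two with constant coefficients maps the homogeneous polynomials of degree $m+2$ onto those of degree $m$. Restriction to a two-plane is also onto. So the affine condition has rank at least $m+1$.

The truncated solutions through level $k$ form a semialgebraic set. Its projection to the $(k+2)$-jets of metrics is semialgebraic, of codimension at least
$$\sum_{m=1}^k(m+1)-2n^2(k+1).$$
This exceeds $n$ for large $k$. ∎

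### Proof of Theorem A

Let $h\in\mathcal G$. By Lemmas 3.2 and 3.3, $\Lambda(h)$ is finite and attained. It is positive because constant maps have no zero modes.

Let $\phi$ be any minimizer. By Grothendieck's theorem, $V=\bigoplus\mathcal O(d_i)$. The degrees are symmetric about zero because $V$ is self-dual, and at least one is positive.

**Case 1: at least two degrees are positive, or the only positive degree is $1$.** Then $V(-1)$ has a section $u$ without zeros. Proposition 4.1 with $j=1$ gives a smooth solution of (2.1) with $a=u\ne0$.

**Case 2: $V=L\oplus\mathcal O^{n-2}\oplus L^{-1}$, where $L=\mathcal O(d)$ and $d\ge2$.** We show that $\phi$ is harmonic. It then solves (2.1) with $b=0$ and any nonzero $a\in H^0(V(-1))$.

Apply Proposition 4.1 with $j=d$ and with $u$ spanning $L(-d)$. Then $\phi$ is smooth, and (4.1) holds for some $w\in H^0(V(d-2))$. Equivalently, the first equation of (5.1) holds with $\omega=u\wedge w$. It suffices to prove that $\omega=0$.

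The map $\phi$ is an immersion somewhere. Otherwise $\phi^*TN$ would be flat, and $V$ would be trivial. So (G2) implies
$$\eta\in H^0(K\otimes\Lambda^2V),\quad\operatorname{Re}\big(R(\eta)\phi_{\bar z}\big)=0\qquad\Longrightarrow\qquad\eta=0 .$$
By Serre duality, this says that the forms $R(v,\phi_{\bar z})\,d\bar z$, with $v$ smooth and real, represent all of $H^1(\mathfrak{so}(V))$. Choose a finite-dimensional space of such $v$ that already does so. For $v$ in this space and $X\in C^{1,1/2}(\mathfrak{so}(V))$, put
$$\Phi(v,X)=e^{-X}\circ\big(\nabla_{\bar z}+B(v)_{\bar z}\big)\circ e^{X}-\nabla_{\bar z}.$$
This takes values in the $C^{0,1/2}$ forms of type $(0,1)$ with coefficients in $\mathfrak{so}(V)$. Its differential at the origin is $R(v,\phi_{\bar z})+\nabla_{\bar z}X$, which is onto and has finite-dimensional kernel. Hence for every smooth $\xi\in\Omega^{0,1}(\mathfrak{so}(V))$ there is a smooth curve through the origin with
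$$\Phi(v(t),X(t))=t\xi .\tag{5.3}$$

For degree reasons, $L^\perp=L\oplus\mathcal O^{n-2}$. The bilinear form on $H^0(\mathcal O^{n-2})=\mathbb C^{n-2}$ is constant and nondegenerate. Let $f$ be a nonzero null vector of this space. For an arbitrary $\chi\in\Omega^{0,1}(V)$ take
$$\xi=(\chi,\cdot)\,f-(f,\cdot)\,\chi .$$
The subbundle $L\oplus\mathcal Of$ has rank two and degree $d$, and $\xi$ preserves it. It is therefore holomorphic for $\nabla_{\bar z}+t\xi$. By Riemann–Roch, its twist by $\mathcal O(-1)$ has at least $d$ independent sections. So (5.3) gives $\phi_{v(t)}\in Z_{\mathcal E}$ for small $t$ of either sign.

Minimality gives $dE_\phi(\dot v(0))=0$. Since $u$ and $w$ are holomorphic, $\int(w,(\nabla_{\bar z}\dot X(0))u)=0$. Differentiating (5.3) and using (4.1), we get
$$0=\operatorname{Re}\int(w,\xi u)=\operatorname{Re}\int(\chi,u)(w,f).$$
As $\chi$ is arbitrary, $(w,f)=0$. The null vectors span $\mathbb C^{n-2}$ because $n\ge4$, and we also have $(w,u)=0$. So $w$ takes values in $(L^\perp)^\perp=L$, and $\omega=0$.

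This proves the main assertion, and statement (1) follows at once.

**Statement (2).** Fix any metric $h^0$, and normal coordinates $\mathbf x$ on a small ball $B_{2\rho}$. Choose a $C^1$-small symmetric tensor $k$, supported in the unit ball of $\mathbb R^n$, such that $\delta+k$ has all sectional curvatures at $0$ equal and nonzero. For $r<\rho/2$ put
$$h^r=h^0+k_{ij}(\mathbf x/r)\,dx^idx^j .$$
These metrics are as $C^0$-close to $h^0$ as we like.

Their Christoffel symbols satisfy $|\mathbf x||\Gamma|\le C(\rho^2+\|k\|_{C^1})$. So $|\mathbf x|^2$ is strictly convex on $\overline{B_\rho}$, and a nonconstant harmonic sphere must contain a point outside $B_\rho$. Within distance $\rho/2$ of that point the metric is $h^0$. The monotonicity formula for branched minimal surfaces bounds the energy of the sphere below by a constant $c>0$ independent of $r$. The bound $c/2$ holds on a $C^2$-neighbourhood of $h^r$.

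After dilation by $1/r$, the metrics $h^r$ converge smoothly to $\delta+k$ on the unit ball. Lemma 3.2 applied to $\delta+k$ gives $\Lambda(h)\le Cr^2$ for small $r$ and for all $h$ near $h^r$. Choose $r$ with $Cr^2<c/2$. For every $h\in\mathcal G$ near $h^r$, the minimizers are then not harmonic. ∎

## 6. Rank one symmetric spaces

Up to scale, every rank one symmetric space of dimension at least four contains a totally geodesic immersed copy of $S^4$, $H^4$, $\mathbb{CP}^2$ or $\mathbb CH^2$. Totally geodesic immersions preserve both (2.2) and coupling. For $\mathbb CH^2$, apply Theorem B to a compact quotient and lift the sphere. It remains to treat:

- $N=S^4$ or $H^4$, of curvature $\kappa=\pm1$, with $\mathcal E$ the half-spinor bundle $S^-$;
- $N=\mathbb{CP}^2$, of holomorphic sectional curvature $4$, with $\mathcal E=T^{1,0}N$.

In each case the span of the curvature endomorphisms of $\mathcal E$ contains $\mathfrak{su}(2)$. For $u\ne0$, the space $\mathfrak{su}(2)u$ contains the Hermitian complement of $u$. So (H) holds in the stronger form
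$$\operatorname{Re}\Omega_{u,w}\ne0\qquad\text{whenever }u\neq0,\ w\ne0,\ \langle w,u\rangle=0.\tag{6.1}$$

### 6.1 Equivariant maps

Fix $o\in N$ and a large integer $p$. Let the circle act by isometries that fix $o$, with weights $p+1$ and $p-1$ on $T_oN=\mathbb C^2$. Let $X$ be its Killing field. The weights on $S_o^+$ are $\pm p$, and those on $S^-_o$ are $\pm1$. In all three cases the two weights of $\mathcal E_o$ differ by $2$.

Let $r$ be the distance from $o$. For $S^4$, $H^4$ and $\mathbb{CP}^2$ respectively, let $\mathcal B$ be the open ball about $o$ of radius $\pi$, $\infty$ and $\pi/2$, and put
$$m(r)=1-\cos r,\qquad\cosh r-1,\qquad\tfrac12\sin^2r .$$
On $\mathcal B$ we have $|X|\ge(p-1)m'(r)$.

Let $\mathcal X$ be the set of $W^{1,2}$ maps of the form $\phi(e^{t+i\theta})=e^{\theta X}y(t)$ whose image is relatively compact in $\mathcal B$. Finite energy forces $y(\pm\infty)=o$. Hence
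$$E(\phi)=\pi\int_{\mathbb R}\big(|y'|^2+|X(y)|^2\big)\,dt\ \ge\ 4\pi(p-1)\,m(\max r).\tag{6.2}$$

**Lemma 6.1.** *For large $p$ there is a map in $\mathcal X\cap Z_{\mathcal E}$ with $E<7\pi p$ if $N=S^4$ or $H^4$, and with $E<1.99\,\pi p$ if $N=\mathbb{CP}^2$.*

*Proof.* In each case we construct a nonzero holomorphic section $s$ of $\phi^*\mathcal E$ on the cylinder with $|s|=O(e^{-|t|})$. Then $s\,dz^{1/2}$ lies in $L^4(S^2)$. A cutoff argument shows that it solves the equation across the two poles, so $\phi\in Z_{\mathcal E}$.

**The spaces $S^4$ and $H^4$.** Use a quaternionic coordinate $q$, with metric $4|dq|^2/(1+\kappa|q|^2)^2$. The connection forms of $S^+$ and $S^-$ are
$$\frac{\kappa\operatorname{Im}(q\,d\bar q)}{1+\kappa|q|^2}\qquad\text{and}\qquad\frac{\kappa\operatorname{Im}(\bar q\,dq)}{1+\kappa|q|^2}.$$
Let the quaternion units act on $\mathbb C^2$ by $\mathbf i=-i\Sigma$ and $\mathbf j=J$, where $\Sigma=\operatorname{diag}(1,-1)$ and $J$ is the real rotation by $\pi/2$. Take
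$$q=e^{\mathbf ip\theta}\rho(t)e^{\mathbf j\alpha(t)}e^{\mathbf i\theta},\qquad s=e^{-\mathbf i\theta}\sigma(t).$$
The equation $\nabla_ts+i\nabla_\theta s=0$ becomes
$$(1+\kappa\rho^2)\sigma'+\kappa\rho^2\alpha'J\sigma+\Sigma\big(\kappa p\rho^2e^{2\alpha J}-1\big)\sigma=0 .$$
Put $\sigma=f(t)(\cos\gamma,-\sin\gamma)^{\mathsf T}$ and $\alpha=\gamma-\kappa\pi/4$. The equation reduces to
$$\gamma'=p\rho^2-\sin2\gamma,\qquad(1+\kappa\rho^2)f'/f=\cos2\gamma .$$
The first equation is solved by
$$\tan\gamma=e^{20t},\qquad\rho^2=\frac{11}p\operatorname{sech}(20t).$$
The second then gives $f=O(e^{-|t|})$. As $p\to\infty$,
$$E=(1+o(1))\,4\pi p^2\int\rho^2\,dt=(1+o(1))\,\frac{11\pi}{5}\,\pi p<7\pi p .$$

**The space $\mathbb{CP}^2$.** The action is $[y]\mapsto[e^{i\theta Q}y]$ with $Q=\operatorname{diag}(0,p+1,p-1)$. Take the real curve
$$y=(\cos r,\ \sin r\cos\alpha,\ \sin r\sin\alpha),\qquad\alpha=\gamma-\pi/4 .$$
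Put $e_r=\partial_ry$ and $e_\alpha=(0,-\sin\alpha,\cos\alpha)$. Let $\sigma=(e_r+e_\alpha)/\sqrt2$ and $\nu=(e_\alpha-e_r)/\sqrt2$.

The derivative $\nabla_\sigma X$ is $i$ times the component of $Q\sigma-(Qy,y)\sigma$ orthogonal to $y$. So $s=e^{-ip\theta}(e^{\theta X})_*(f\sigma)$ is holomorphic if and only if
$$(\sigma',\nu)=(Q\sigma,\nu),\qquad f'/f=(Q\sigma,\sigma)-(Qy,y)-p .$$
With $c=\cos r$, the first equation reads
$$2c\,\gamma'=p(1-c^2)-(1+c^2)\sin2\gamma .\tag{6.3}$$

Prescribe $c$ as a function of $\gamma\in[0,\pi/2]$ by
$$c=\tfrac13\big(2+(4\gamma/\pi-1)^2\big).$$
Both $1-c^2$ and $\sin2\gamma$ are positive inside this interval and have simple zeros at its ends. For large $p$, equation (6.3) therefore has a solution increasing from $0$ to $\pi/2$, with exponential convergence at both ends. It satisfies, uniformly,
$$\gamma'=\frac{p(1-c^2)}{2c}\big(1+O(1/p)\big).$$
Also $f'/f\to\mp1$ exponentially as $t\to\pm\infty$, so $f=O(e^{-|t|})$.

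We have $|X|^2=(1-c^2)(p^2c^2+O(p))$. Changing variables from $t$ to $\gamma$ gives
$$\lim_{p\to\infty}\frac E{\pi p}=\int_0^{\pi/2}\Big(\frac{c_\gamma^2+(1-c^2)^2}{2c}+2c^3\Big)d\gamma=\frac{16}{3\pi}(1-2I)+\frac\pi2\Big(\frac{3I}2+\frac{173}{378}\Big),$$
where $I=\int_0^1(2+x^2)^{-1}dx=2^{-1/2}\arctan2^{-1/2}=0.4352\ldots$. The limit is $1.964\ldots<1.99$. ∎

### 6.2 The equivariant minimizer

Fix $p$ large and minimize $E$ on $\mathcal X\cap Z_{\mathcal E}$. We may assume $7\pi p<8\pi(p-1)$ and $1.99\,\pi p<2\pi(p-1)$. By (6.2) and Lemma 6.1, a minimizing sequence then stays in a fixed compact subset of $\mathcal B$. In particular, the noncompactness of $H^4$ plays no role.

In the proof of Lemma 3.3, dilations alone now suffice. Indeed, by Hölder's inequality, a disc $\mathbb D_r(z)$ with $r^{-1/2}\int_{\mathbb D_r(z)}|f_k|\ge c$ carries a definite amount of energy. So do all its rotations about $0$. The energy bound forces $|z|\le Cr$, so we may replace the disc by a comparable one centred at $0$. Hence a minimizer $\phi\in\mathcal X\cap Z_{\mathcal E}$ exists.

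Choose a weight vector $u\in H^0(\phi^*\mathcal E(-1))$. Repeat the proof of Proposition 4.1 with $j=1$, making three changes.

- Use only equivariant variations. Small ones preserve $\mathcal X$.
- Restrict $D_v$ to the weight space of $u$, and $W$ to the opposite weight space. Then $\Omega$ is invariant.
- In Step 2, use the coordinate $t+i\theta$, equivariant fields $v,v'$ supported in an annulus, and $g=t$. By (6.1) they can be chosen so that $c<0$.

This gives $w\in H^0(\phi^*\mathcal E^*(-1))$ satisfying (4.1) for equivariant $v$. Both terms of (4.1) are invariant under the circle, so averaging gives (4.1) for all $v$. Step 4 gives smoothness.

For $\mathbb{CP}^2$, this is already (2.1) with $(a,b)=(u,w)$. For $S^4$ and $H^4$ we must still produce $a$ and $b$.

The pullbacks of $\mathcal E$ and $S^+$ have rank two, and they have degree zero because $\mathcal B$ is contractible. If one of them is $\mathcal O(d)\oplus\mathcal O(-d)$ with $d>0$, then its positive summand is unique, hence invariant. The degree of an equivariant line bundle on $S^2$ is, up to sign, the difference of its weights at the poles. Both poles map to $o$. It follows that
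$$\phi^*\mathcal E\cong\mathcal O(2)\oplus\mathcal O(-2),$$
and that $\phi^*S^+$ is either trivial or contains $\mathcal O(2p)$.

The curvature of $S^+$ has operator norm $\frac12$ on orthonormal pairs. Curvature decreases in holomorphic subbundles. So a subbundle $\mathcal O(2p)$ would give
$$4\pi p\le\tfrac12\operatorname{Area}(\phi)\le\tfrac12E(\phi),$$
contradicting $E(\phi)<7\pi p$. Hence $\phi^*S^+$ is trivial.

Now $V=\phi^*S^+\otimes\phi^*S^-$. Its bilinear form is $\varepsilon\otimes\varepsilon$, where $\varepsilon$ denotes the parallel symplectic form on either factor. Use $\varepsilon$ to regard $w$ as a section of $\phi^*S^-(-1)$. Choose a holomorphic frame $t_1,t_2$ of $\phi^*S^+$ with $\varepsilon(t_2,t_1)=1$, and put
$$a=t_1\otimes u,\qquad b=t_2\otimes w .$$
The holomorphic one-form $\varepsilon(w,u)$ vanishes. So the curvature of $S^+$ drops out of the pairing, and
$$\big(b,R(v,\phi_{\bar z})a\big)=\big\langle w,R(v,\phi_{\bar z})u\big\rangle .$$
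Thus (2.1) holds.

### 6.3 The solution is coupled

In all three cases,
$$V\cong\mathcal O(2)^{\oplus2}\oplus\mathcal O(-2)^{\oplus2}.$$
Every holomorphic line subbundle of $V$ therefore has degree at most $2$.

Suppose that $\phi$ were harmonic. Then $\phi_z\,dz$ would be a nonzero holomorphic section of $V(-2)$. In normal coordinates at $o$, the components of $\phi$ have angular frequencies $p\pm1$. Since $\phi$ is smooth, $\phi_z\,dz$ vanishes to order at least $p-2$ at each pole. It would generate a line subbundle of $V$ of degree at least $2+2(p-2)>2$, a contradiction.

So $\phi$ is not harmonic. This completes the proof of Theorem C. ∎
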